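\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}

\title{Balanced convex partitions of lines by straight cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Xue and Sober\'on proved that, for any two families of $n$ lines in general
position, the plane can be partitioned into $r$ convex parts, each containing
all pairwise intersections of some $r^{\ln(2/3)}n^{1/r}-2r$ lines from each
family. We give a short, self-contained proof whose only topological ingredient
is the connectedness of the circle. It improves the bound to
$n^{1/r}/\sqrt3$, and it produces the partition by successive straight cuts.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{family} is a finite set of pairwise non-parallel lines in the plane.
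For a family $S$, let $I(S)$ be the set of its \emph{crossings}, that is, the
intersection points of pairs of its lines. A set $K\subseteq\R^2$
\emph{encloses} $S$ if $I(S)\subseteq K$. For a family $L$, put
\[
  \mu_L(K)=\max\{|S| : S\subseteq L,\ I(S)\subseteq K\}.
\]
This quantity is monotone in both $L$ and $K$. A \emph{convex partition} of the
plane is a cover by finitely many closed convex sets with pairwise disjoint
interiors.

\subsection*{Previous results}
Dujmovi\'c and Langerman \cite{DL} proved a ham sandwich theorem for two
families $A$ and $B$: there is a line each of whose closed sides encloses at
least $\sqrt{|A|}$ lines of $A$ and at least $\sqrt{|B|}$ lines of $B$. When $r$
is a power of two, iterating gives $r$ parts with the bounds $|A|^{1/r}$ and
$|B|^{1/r}$. For general $r$, the best result we know of is the following.

\begin{theorem}[Xue and Sober\'on {\cite[Theorem 1.3]{XS}}]\label{thm:XS}
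Let $A,B$ be finite sets of lines with $A\cup B$ in general position (in
particular, no two lines are parallel), and let $r$ be a positive integer. There
is a convex partition of the plane into $r$ parts such that every part $C$
satisfies
\[
  \mu_A(C)\ge r^{\ln(2/3)}|A|^{1/r}-2r,\qquad
  \mu_B(C)\ge r^{\ln(2/3)}|B|^{1/r}-2r .
\]
\end{theorem}

They also showed that for $|A|=|B|=n$ one cannot guarantee more than
$\lceil n^{1/r}\rceil$ lines \cite[Theorem 1.4]{XS}, and left open whether the
factor $r^{\ln(2/3)}\approx r^{-0.405}$ is necessary.

To our knowledge, theirs is the only earlier proof of Theorem~\ref{thm:XS}. It
follows the scheme of Bespamyatnikh, Kirkpatrick and Snoeyink \cite{BKS} for
point sets: cut the plane into two or three pieces and recurse. Most of the
work lies in finding the three pieces, which are bounded by three rays from a
point. This takes
\begin{itemize}
\item an Erd\H{o}s--Szekeres type inequality for wedges, proved using three
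partial orders and Dilworth's theorem \cite[Section 2]{XS};
\item a two-parameter space of three-ray partitions, with several corrections
to make the partitions vary continuously \cite[Section 4]{XS};
\item the Knaster--Kuratowski--Mazurkiewicz theorem \cite[Section 5]{XS}.
\end{itemize}

\subsection*{What is new}
We dispense with all three of these ingredients and prove a stronger statement.
Half-planes are closed unless stated otherwise. For a half-plane $H$, let
$H^\circ$ be its interior and $H^*=\R^2\setminus H^\circ$ the opposite
half-plane. A \emph{straight cut} replaces one part $K$ of a partition by
$K\cap H$ and $K\cap H^*$.

\begin{theorem}\label{thm:main}
Let $A,B$ be families, let $r$ be a positive integer, and put
$c_r=3^{\lfloor (r-1)/2\rfloor}$. There is a convex partition of the plane into
$r$ parts, obtained by successive straight cuts, such that every part $C$
satisfies
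\[
  \mu_A(C)\ge \bigl(|A|/c_r\bigr)^{1/r},\qquad
  \mu_B(C)\ge \bigl(|B|/c_r\bigr)^{1/r}.
\]
\end{theorem}

Since $c_r^{1/r}<\sqrt3$, the decaying factor in Theorem~\ref{thm:XS} becomes an
absolute constant, and the term $-2r$ disappears.

Theorem~\ref{thm:main} implies Theorem~\ref{thm:XS} for every $r$. Indeed,
$\ln(3/2)>2/5$, so it suffices to check that $c_r^{1/r}\le r^{2/5}$. For
$r\le2$ we have $c_r=1$. For $r=3$ the inequality reads $3^{1/3}\le3^{2/5}$. For
$r\ge4$ it follows from $\sqrt3<4^{2/5}$, that is, from $3^5<4^4$.

The idea of the proof is this. If no single cut serves both families, then one
of them, say $A$, has a surplus: the relevant half-planes that enclose enough
lines of $B$ also enclose enough lines from \emph{any third} of $A$. For lines
that miss one quadrant of a half-plane, being enclosed by the half-plane is the
same as being enclosed by the other quadrant. This lets us find the three pieces
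in the shape of a letter T by rotating one line, with no inequality for wedges.

We keep from \cite{BKS,XS} the recursion and the device of sorting the integers
$1,\dots,r-1$ into two classes. Grouping lines by a sector that they miss is an
idea from the centerpoint theorem in \cite{DL}. The proof below relies on no
result from these papers.

\section{Two facts about half-planes}

The first fact is the Erd\H{o}s--Szekeres theorem on monotone subsequences
\cite{ES}, in the geometric form observed in \cite{DL}. We include Seidenberg's
proof \cite{Se}.

\begin{lemma}\label{lem:ES}
For every family $L$ and half-plane $H$, we have
$\mu_L(H^\circ)\,\mu_L(H^*)\ge|L|$.
\end{lemma}

\begin{proof}
Shift the boundary of $H$ slightly into $H^\circ$ and then tilt it slightly.
Without changing which crossings lie in $H^\circ$, we may thus assume that the
boundary contains no crossing and is parallel to no line of $L$. Choose
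coordinates with $H^\circ=\{x<0\}$, and list the $y$-intercepts of the lines in
order of increasing slope. These numbers are distinct. Two lines cross in
$H^\circ$ if their intercepts appear in increasing order, and in $H^*$
otherwise.

Label each term by $(s,t)$, the lengths of the longest increasing and the
longest decreasing subsequence ending there. Then $1\le s\le\mu_L(H^\circ)$ and
$1\le t\le\mu_L(H^*)$. The $|L|$ labels are distinct, because the later of any
two terms has a larger $s$ or a larger $t$.
\end{proof}

The second fact is a version of the critical half-planes of \cite{XS}. For a
unit vector $u\in S^1$ and $t\in\R$, write
$H(u,t)=\{z\in\R^2:\langle u,z\rangle\le t\}$.

\begin{lemma}\label{lem:sweep}
Let $L$ be a family and let $p,q>1$ be real numbers with $pq\le|L|$. There is a
continuous function $h\colon S^1\to\R$ such that, for every $u\in S^1$,
\[
  \mu_L\bigl(H(u,t)\bigr)\ge p\iff t\ge h(u),
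  \qquad\text{and}\qquad
  \mu_L\bigl(H(u,h(u))^*\bigr)\ge q .
\]
\end{lemma}

\begin{proof}
The function
\[
  h(u)=\min_{S\subseteq L,\ |S|\ge p}\ \ \max_{z\in I(S)}\ \langle u,z\rangle
\]
is continuous and has the first property by definition. The interior of
$H(u,h(u))$ encloses no $S\subseteq L$ with $|S|\ge p$, so Lemma~\ref{lem:ES}
gives the second property.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We use induction on $r$. The case $r=1$ is trivial, so let $r\ge2$. Put
$\alpha=(|A|/c_r)^{1/r}$ and $\beta=(|B|/c_r)^{1/r}$. If $\alpha\le1$, the
requirement on $A$ holds for every partition, since any set encloses a single
line; in that case we may replace $A$ by any family of more than $c_r$ lines.
The same goes for $B$. So assume $\alpha,\beta>1$.

Let $a_k=c_k\alpha^k$ and $b_k=c_k\beta^k$ for $k\ge1$, so that $a_r=|A|$ and
$b_r=|B|$. The number $c_{k+l}$ equals $c_kc_l$ if $k$ and $l$ are both odd, and
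equals $3c_kc_l$ otherwise. Hence
\begin{equation}\label{eq:mult}
  a_{k+l}\ge a_ka_l\ \text{ always},\qquad
  a_{k+l}=3a_ka_l\ \text{ if $k+l$ is odd},
\end{equation}
and likewise for $b$.

Call a set $K$ \emph{$k$-rich for $A$} if $\mu_A(K)\ge a_k$, \emph{$k$-rich for
$B$} if $\mu_B(K)\ge b_k$, and simply \emph{$k$-rich} if both hold. A closed
convex $k$-rich set $K$ with $k<r$ can be divided by straight cuts into $k$
parts, each with $\mu_A\ge\alpha$ and $\mu_B\ge\beta$: apply the induction
hypothesis to largest subfamilies of $A$ and $B$ enclosed by $K$, and intersect
the resulting parts with $K$. We may therefore assume that
\begin{equation}\label{eq:nocut}
  \text{for $0<k<r$, there is no $k$-rich half-plane $H$ with $H^*$ being
  $(r-k)$-rich.}
\end{equation}
It now suffices to divide the plane, by two straight cuts, into a $1$-rich, an
$i$-rich and a $j$-rich piece, for some positive integers $i,j$ with $1+i+j=r$.

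\subsection*{Step 1: one family has a surplus}
For $0<k<r$, let $f_k$ and $g_k$ be the functions given by
Lemma~\ref{lem:sweep} for $(L,p,q)=(A,a_k,a_{r-k})$ and $(B,b_k,b_{r-k})$,
respectively. If $f_k(u)=g_k(u)$ for some $u$, then $H(u,f_k(u))$ violates
\eqref{eq:nocut}. As the circle is connected, each $k$ lies in exactly one of
the sets
\[
  J_A=\{k: f_k<g_k\text{ everywhere}\},\qquad
  J_B=\{k: g_k<f_k\text{ everywhere}\}.
\]

Let $k\in J_A$ and $u\in S^1$. The half-plane $G=H(u,g_k(u))$ is $k$-rich, and
$G^*$ is $(r-k)$-rich for $B$. By \eqref{eq:nocut}, $G^*$ is not $(r-k)$-rich
for $A$. Every half-plane $H$ that is $k$-rich for $B$ contains such a $G$, so
\begin{equation}\label{eq:win}
  k\in J_A,\quad \mu_B(H)\ge b_k
  \quad\Longrightarrow\quad
  \mu_A(H)\ge a_k\ \text{ and }\ \mu_A(H^*)<a_{r-k}.
\end{equation}
Since the half-plane $G^*$ is $(r-k)$-rich for $B$ but not for $A$,
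\eqref{eq:win} also shows that $r-k\notin J_A$. Together with the same argument
for $J_B$, this gives
\begin{equation}\label{eq:flip}
  k\in J_A\iff r-k\in J_B .
\end{equation}
In particular $r$ is odd, as otherwise $k=r/2$ would violate \eqref{eq:flip}.
So $|A|=3a_ka_{r-k}$ by \eqref{eq:mult}. Now Lemma~\ref{lem:ES} and the last
inequality in \eqref{eq:win} yield, for every half-plane $H$ and every
$A'\subseteq A$,
\begin{equation}\label{eq:third}
  k\in J_A,\quad \mu_B(H)\ge b_k,\quad |A'|\ge|A|/3
  \quad\Longrightarrow\quad
  \mu_{A'}(H^\circ)\ge\frac{|A'|}{a_{r-k}}\ge a_k .
\end{equation}

Exchanging $A$ and $B$ if necessary, assume $1\in J_A$. Then $r-1\in J_B$, so
there is an $i\in J_A$ with $i+1\in J_B$. Put $j=r-1-i$. By \eqref{eq:flip},
\[
  1,\ i,\ j\in J_A\qquad\text{and}\qquad 1+i+j=r .
\]

\subsection*{Step 2: two cuts}
By Lemma~\ref{lem:sweep}, there is a half-plane $D$ that is $1$-rich for $B$ and
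whose opposite $U=D^*$ encloses a subfamily $B'\subseteq B$ with
$|B'|\ge b_{r-1}\ge b_ib_j$. By \eqref{eq:win}, $D$ is $1$-rich. It is our first
piece.

Let $h$ be the function given by Lemma~\ref{lem:sweep} for $(B',b_i,b_j)$, and
put $P_u=H(u,h(u))$ and $Q_u=P_u^*$. Since $I(B')\subseteq U$, for every $u$ the
set $U\cap P_u$ is $i$-rich for $B$ and the set $U\cap Q_u$ is $j$-rich for $B$.
These will be the other two pieces, once we find a $u$ lying in both
\[
  E=\{u\in S^1:\mu_A(U\cap P_u)\ge a_i\}
  \quad\text{and}\quad
  F=\{u\in S^1:\mu_A(U\cap Q_u)\ge a_j\}.
\]
As the circle is connected, it is enough to show that $E$ and $F$ are closed,
are nonempty, and cover $S^1$.

\smallskip
\emph{They are closed.} Since $h$ is continuous, for each of the finitely many
$S\subseteq A$ the conditions $I(S)\subseteq U\cap P_u$ and
$I(S)\subseteq U\cap Q_u$ define closed sets of directions $u$.

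\smallskip
\emph{They are nonempty.} Let $v$ be the outer unit normal of $U$. Then
$U\cap P_v$ and $U\cap Q_{-v}$ are half-planes, so \eqref{eq:win} gives $v\in E$
and $-v\in F$.

\smallskip
\emph{They cover $S^1$.} Fix $u$ and write $P=P_u$, $Q=Q_u$. Let $X$ be the set
of lines of $A$ that miss $D^\circ\cap P^\circ$, let $Y$ be the set of those
that miss $D^\circ\cap Q^\circ$, and let $Z$ be the set of those that meet both
(Figure~\ref{fig}). One of $X,Y,Z$ has at least $|A|/3$ lines.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
  \draw[very thick] (-4,0)--(4,0);
  \draw[very thick] (0,0)--(0,2.2);
  \draw[dashed] (0,0)--(0,-1.8);
  \draw (-1.6,2.12)--(3.6,-1.52) node[right] {$X$};
  \draw (1.6,2.12)--(-3.6,-1.52) node[left] {$Y$};
  \draw (-2.6,-1.68)--(4,0.3) node[right] {$Z$};
  \node at (-2.9,1.1) {$U\cap P$};
  \node at (2.9,1.1) {$U\cap Q$};
  \node at (1.2,-1.4) {$D$};
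\end{tikzpicture}
\caption{The three pieces, and one line from each of $X$, $Y$ and $Z$.}
\label{fig}
\end{figure}

\begin{itemize}
\item Suppose $|X|\ge|A|/3$. The half-plane $P$ is $i$-rich for $B$, so by
\eqref{eq:third}, $P^\circ$ encloses at least $a_i$ lines of $X$. Their
crossings avoid $D^\circ\cap P^\circ$, so they lie in $U\cap P$. Thus $u\in E$.

\item Suppose $|Y|\ge|A|/3$. The same argument with $Q$ and $j$ gives $u\in F$.

\item Suppose $|Z|\ge|A|/3$. The half-plane $U$ is both $i$-rich and $j$-rich
for $B$, so by \eqref{eq:third} it encloses some $S\subseteq Z$ with
$|S|\ge\max(a_i,a_j)$. Each line $\ell\in Z$ meets the common boundary of $P$
and $Q$ in a single point, which lies in $D^\circ$ by convexity. Hence
$\ell\cap U$ lies entirely in $P^\circ$ or entirely in $Q^\circ$. Any two lines
of $S$ meet in $U$, so the side is the same for all of them. Thus $U\cap P$ or
$U\cap Q$ encloses $S$, and $u\in E\cup F$.
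\end{itemize}

So there is a $u\in E\cap F$. The pieces $D$, $U\cap P_u$ and $U\cap Q_u$ are
then $1$-rich, $i$-rich and $j$-rich, respectively. This completes the proof.
\qed

\section{Remarks}

\noindent\textbf{1. Point sets behave differently.}
Straight cuts do not suffice for the equipartition theorem for point sets in
\cite{BKS}. Take many red points evenly spaced on a circle and many blue points
very near its center. After two straight cuts, one of the three parts is a
half-plane. If it contains a third of the blue points, then it contains about
half of the red ones. Step~2 has no analogue for points, since it depends on
being able to discard two thirds of $A$.

\medskip
\noindent\textbf{2. Nonempty interiors.}
As in \cite{XS}, the definition of a convex partition does not require the parts
to have interior points, but in Theorem~\ref{thm:XS} this comes for free. If no
three lines of $A$ are concurrent and $(|A|/c_r)^{1/r}>2$, then each of our
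parts encloses three lines of $A$ and so contains a triangle. If
$(|A|/c_r)^{1/r}\le2$, then Theorem~\ref{thm:XS} demands nothing of $A$, and we
may first replace $A$ by a large generic family.

\medskip
\noindent\textbf{3. The constant.}
Write $r=2^ms$ with $s$ odd. Applying Theorem~\ref{thm:main} with $s$ parts, and
then halving every part $m$ times using $c_2=1$, shows that $c_r$ can be
replaced by $c_s$. This includes the bound known for powers of two. We do not
know whether $c_r$ can be replaced by $1$ for all $r$.

\end{document}
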